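\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=.9in,right=.9in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\tr}{\mathsf{T}}

\title{A short proof of the scaling limit of the Ising interface length
on random triangulations of the disk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Turunen found the scaling limit of the length of the Dobrushin interface in
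Boltzmann triangulations of the disk with a critical Ising model on their
vertices. We give a short proof of this theorem. An elementary duality expresses
the law of the length through a random walk with positive drift, and the limit
then follows from the law of large numbers. The enumerative input is reduced to
two critical values due to Bernardi and Bousquet-M\'elou, and all computations
are done by hand. The proof also gives a local limit theorem, and it allows one
boundary arc to be much longer than the other.
\end{abstract}

\section{Introduction}

A standard way to study an interface in a random planar map is to reveal the
faces along it one at a time. This peeling procedure goes back to Watabiki
\cite{Wat95} and Angel \cite{Ang03}, and it turns many questions on percolation
interfaces into questions on random walks \cite{AC15}. Chen and Turunen
\cite{CT20,CT23} adapted it to the Ising model on the faces of a triangulation
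of the disk. For spins on the vertices, Turunen \cite{T20} combined their
methods with the enumeration of Albenque, M\'enard and Schaeffer \cite{AMS21}
and obtained the scaling limit of the interface length at the critical
temperature.

To our knowledge, this is the only existing proof of that result. It starts from
a rational parametrization of a bivariate generating function, found by computer
algebra. A singularity analysis in two variables gives the asymptotics of the
partition functions. These are used to show that the perimeter process, a Markov
chain which is not a random walk, reaches the neighborhood of zero in one large
jump. The time of that jump is then analyzed, and finally compared with the
length of the interface. For several of these steps, \cite{T20} refers to the
proofs in \cite{CT20,CT23}.

Here we replace these steps by one exact identity,
Proposition~\ref{prop:duality}. It writes the total weight of the configurations
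with a given interface length as an expectation under a random walk that starts
from the origin and is killed on leaving the quadrant. The typical trajectories
of this walk dominate the expectation, so the law of large numbers is enough to
evaluate it. No result of \cite{T20,CT20,CT23} is used.

\subsection{Definition of the model}

\paragraph{Planar maps.}
Maps are rooted and planar, and may have loops and multiple edges. A
\emph{triangulation of the $k$-gon} is a map whose external face is bounded by a
simple cycle of length $k$ and whose other faces have degree three. The map with
two vertices and one edge counts as a triangulation of the $2$-gon.

\paragraph{Ising triangulations.}
An \emph{Ising triangulation of the $(p,q)$-gon} is a triangulation of the
$(p+q)$-gon with a spin $+$ or $-$ on each vertex, such that the boundary spins
read $+^p-^q$ from the root. Its weight is $\nu^m t^{|E|}$, where $|E|$ is the
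number of edges and $m$ is the number of edges whose endpoints have the same
spin. The sum of the weights is denoted by $z_{p,q}(t)$. Throughout,
\[
\nu=\nu_c=1+1/\sqrt7 .
\]
We take the following facts from the literature.

\begin{theoremA}[{\cite[Theorem 23]{BBM11}, \cite[Definition 3, Theorems 6 and 7]{AMS21}}]
The series $z_{p,q}(t)$, $p+q\ge1$, have a common radius of convergence $t_c$
and are finite at $t_c$. Moreover,
\begin{equation}\label{eq:input}
t_c^3=\frac{25\sqrt7-55}{864},\qquad t_c\,z_{1,0}(t_c)=\frac{23-8\sqrt7}{30}.
\end{equation}
\end{theoremA}

The second value is read from the parametrization of \cite{BBM11}, which in the
form given after \cite[Theorem 7]{AMS21} is
\[
t^4z_{1,0}=\frac{(\nu+1)S^2\big((\nu+1)S-2\big)
\big(6(\nu+1)^2S^3-8(\nu+1)^2S^2+(3\nu+4)(\nu+1)S-2\nu\big)}{64\,\nu^4(1-2S)^2}.
\]
There $t^3$ is a rational function of $S$, and $t=t_c$ corresponds to its first
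positive critical point, $S=(5-\sqrt7)/9$. At that point $(\nu+1)S=2-\nu$, and
the last factor of the numerator equals $(4-2\sqrt7)/7$.

The \emph{Boltzmann law} $\prob_{p,q}$ is obtained by normalizing the weights at
$t=t_c$. A sequence of laws \emph{converges locally} if, for each $r$, the ball
of radius $r$ around the root vertex converges in distribution, spins included.

\paragraph{The interface.}
If $p,q\ge1$, the boundary has two bichromatic sides, the root edge $\rho$ and
an edge $\rho^\dagger$. Every triangle has zero or two bichromatic sides. Hence
there is a unique dual path from $\rho$ to $\rho^\dagger$ that crosses only
bichromatic edges. This is the \emph{interface}, and its \emph{length} $\eta$ is
the number of triangles it visits. Counting the crossed edges instead would add
one to $\eta$ and change none of the limits below.

\subsection{Main results}

The theorem involves the following half-plane law, constructed in \cite{T20}. We
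include a proof of its existence to keep the paper self-contained.

\begin{proposition}\label{prop:local}
For each $p\ge1$, the laws $\prob_{p,q}$ converge locally as $q\to\infty$ to a
probability law $\prob_p$.
\end{proposition}

Set
\[
\mu=\frac{\sqrt7-1}{12}=\frac{11-5\sqrt7}{12\sqrt7-48},\qquad
I(\lambda)=\int_0^\infty(1+x)^{-7/3}(\lambda+x)^{-7/3}\,dx .
\]
Our purpose is to prove the main theorem of \cite{T20}, which is Theorem 2 there.

\begin{theorem}[Scaling limits of the interface length]\label{thm:main}
Let $s>0$. If $p,q\to\infty$ with $q/p\to\lambda\in(0,\infty)$, then
\begin{equation}\label{eq:main1}
\prob_{p,q}(\mu\eta>sp)\ \longrightarrow\
\frac1{I(\lambda)}\int_s^\infty(1+x)^{-7/3}(\lambda+x)^{-7/3}\,dx .
\end{equation}
For $\lambda=1$ this says that $\prob_{p,q}(\eta>sp)\to(1+\mu s)^{-11/3}$.
Furthermore,
\begin{equation}\label{eq:main2}
\lim_{p\to\infty}\prob_p(\eta>sp)=(1+\mu s)^{-4/3}.
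\end{equation}
\end{theorem}

\begin{remark}
In \cite{T20}, formula \eqref{eq:main1} is printed without the factor
$1/I(\lambda)$. This is a misprint: the factor is needed for the limit to have
total mass one. It is accounted for in the case $\lambda=1$ of \cite{T20}, and
it appears in the corresponding statement of \cite{CT23}.
\end{remark}

We obtain Theorem~\ref{thm:main} from a local limit theorem,
Proposition~\ref{prop:llt}, which also covers $\lambda=\infty$. The other
results of \cite{T20}, on local limits as $p\to\infty$ and on high temperatures,
are not needed and are not treated here.

Several ingredients are known. The cubic equation of Section~\ref{sec:combi} is
a form of \cite[Theorem 13]{AMS21}, and our derivation is a condensed version of
the method of invariants used in \cite{BBM11,AMS21}. The random walk is the
limiting perimeter process of \cite{T20}, and our parameter $h$ is $1-H$ in the
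notation of that paper. Relating a peeling process to a conditioned random walk
is a standard idea, see \cite{Bud16}. The kernel $R$ in the duality is a
two-variable version of the classical ladder-height series
\cite[Chapter XII]{Fel71}, and we estimate it by the usual argument for
subexponential random sums \cite{AFK03}. Related local estimates for killed
heavy-tailed walks are proved in \cite{BV13}. Section~\ref{sec:local} follows
the peeling constructions of \cite{Ang03,CT20}. Our contribution is the use of
the duality to compute the law of $\eta$ directly.

\paragraph{Outline.}
Section~\ref{sec:combi} computes the partition functions with monochromatic
boundary. Section~\ref{sec:peeling} proves the duality, and
Section~\ref{sec:asympt} gives two estimates. Section~\ref{sec:local} proves
Proposition~\ref{prop:local}; it serves only to define $\prob_p$ and may be
skipped. Theorem~\ref{thm:main} is proved in Section~\ref{sec:scaling}.

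\section{Combinatorics of the model}\label{sec:combi}

\subsection{Recursive decomposition}

A triangulation of the $k$-gon with $i$ inner vertices has $2k-3+3i$ edges. Thus
$\zeta_{p,q}:=t^{3-2(p+q)}z_{p,q}$ is a power series in $T:=t^3$, which counts
inner vertices. Write $\zeta_p=\zeta_{p,0}=\zeta_{0,p}$.

Unless the map is a single edge, remove the root edge and look at the third
vertex of the triangle behind it. Either this is an inner vertex, of spin $+$ or
$-$, or it lies on the boundary and the triangle cuts off a monochromatic
polygon. This gives Tutte's equations: for $p,q\ge1$,
\begin{align}
\zeta_{p,q}&=\ind_{\{p=q=1\}}+T\zeta_{p+1,q}+T\zeta_{p,q+1}
+\sum_{k=0}^{p-1}\zeta_{k+1}\zeta_{p-k,q}
+\sum_{k=0}^{q-1}\zeta_{k+1}\zeta_{p,q-k},\label{eq:tutte1}\\
\zeta_p/\nu&=\ind_{\{p=2\}}+T\zeta_{p+1}+T\zeta_{p,1}
+\sum_{k=0}^{p-1}\zeta_{k+1}\zeta_{p-k}.\label{eq:tutte2}
\end{align}
Introduce the formal series
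\[
F(U)=\sum_{k\ge1}\zeta_kU^{k-1},\qquad K(U)=\frac TU+F(U),\qquad
G(U_1,U_2)=\sum_{p,q\ge1}\zeta_{p,q}U_1^{p-1}U_2^{q-1},
\]
and $B(U)=TU\,G(U,0)$. The two equations become
\begin{gather}
U_1U_2\big(1-K(U_1)-K(U_2)\big)G(U_1,U_2)=U_1U_2-B(U_1)-B(U_2),\label{eq:kernel}\\
B(U)=\big(UK(U)-T\big)\big(1/\nu-K(U)\big)+T\zeta_1-U^2.\label{eq:B}
\end{gather}

\subsection{A cubic equation}

Put $\kappa=1-1/\nu$, $a=(1-2\kappa)/4$, $b=T(1-2\kappa-2\zeta_1)$ and
\[
J(U,V)=U(U+2\kappa V)(U+V^2+\kappa V-a)+b\,(U+\kappa V).
\]

\begin{lemma}\label{lem:cubic}
There is a power series $d$ in $T$ such that
\begin{equation}\label{eq:cubic}
J(U,V)=2\kappa TV^2+d\qquad\text{for }V=K(U)-\tfrac12 .
\end{equation}
The polynomial $U^3-aU^2+bU-d$ has zero discriminant.
\end{lemma}

\begin{proof}
Let $V$ be an indeterminate. A triangulation of the $1$-gon has an inner vertex,
so $F$ has no constant term as a series in $(U,T)$. Hence the equation
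$U=(T+UF(U))/(\frac12+V)$ has a unique solution $U_+$ which is a power series in
$T$ without constant term. Its coefficients are polynomials in $1/(\frac12+V)$,
and $U_+=T/V+O(V^{-2})$ coefficientwise as $V\to\infty$. Let $U_-$ be obtained
from $U_+$ by changing $V$ to $-V$.

Since $K(U_\pm)=\frac12\pm V$, the left side of \eqref{eq:kernel} vanishes at
$(U_+,U_-)$. By \eqref{eq:B}, the vanishing of the right side reads
\[
U_+^2+U_+U_-+U_-^2+(V^2+\kappa V-a)U_++(V^2-\kappa V-a)U_-+b=0 .
\]
In terms of $W_\pm=U_\pm\pm\kappa V$, this is
\begin{equation}\label{eq:W}
W_+^2+W_+W_-+W_-^2+(V^2-a)(W_++W_-)+b-\kappa^2V^2=0 .
\end{equation}
On the other hand,
\[
J(U_\pm,\pm V)=W_\pm^3+(V^2-a)W_\pm^2+(b-\kappa^2V^2)W_\pm-\kappa^2V^2(V^2-a).
\]
Multiplying \eqref{eq:W} by $W_+-W_-$ therefore gives $J(U_+,V)=J(U_-,-V)$. So
the coefficients of $J(U_+,V)$ in $T$ are even rational functions of $V$. Their
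only possible finite pole is $-\frac12$, so they are even polynomials. As
$J(U_+,V)=2\kappa TV^2+O(V)$, we get $J(U_+,V)=2\kappa TV^2+d$ with $d$
independent of $V$.

The substitution $U\mapsto U_+$ is injective on $\R[[U,T]]$, as one sees on the
homogeneous part of lowest degree. Applied to \eqref{eq:cubic} multiplied by
$U^2$, this proves \eqref{eq:cubic}. Finally let $U_0$ be the value of $U_\pm$
at $V=0$. Then $J(U_0,0)=d$ and \eqref{eq:W} give $U_0^3-aU_0^2+bU_0=d$ and
$3U_0^2-2aU_0+b=0$, so $U_0$ is a multiple root.
\end{proof}

\subsection{Singularity analysis at the critical point}

From now on $T=t_c^3$. Each coefficient of \eqref{eq:cubic} in $U$ is a
polynomial relation between $T$, $d$ and finitely many $\zeta_k$, and the
constant coefficient expresses $d$ as a polynomial in the other quantities. The
$\zeta_k$ converge absolutely at $t_c^3$, so Lemma~\ref{lem:cubic} remains true
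at this value, with $U$ still a formal variable.

We have $\kappa=(\sqrt7-1)/6=2\mu$ and $6\kappa^2+2\kappa=1$. The values
\eqref{eq:input} read $T=\frac58\kappa^3$ and $\zeta_1=\frac12-\frac85\kappa$.
Setting $U_c=\kappa^2/2$, we find $a=3U_c$ and $b=3U_c^2$. The polynomial in
Lemma~\ref{lem:cubic} is then $(U-U_c)^3+U_c^3-d$, so $d=U_c^3$. Define
\[
\pi(1)=T/U_c=\tfrac52\mu,\qquad \pi(-k)=\zeta_{k+1}U_c^k\quad(k\ge0),\qquad
\pi(k)=0\quad(k\ge2).
\]
We write $\alpha=7/3$ in the rest of the paper.

\begin{proposition}\label{prop:pi}
We have $\sum_k\pi(k)=\frac12$, $\sum_kk\,\pi(k)=\mu$, and
$\pi(-k)\sim c\,k^{-\alpha}$ as $k\to\infty$ for some $c>0$.
\end{proposition}

\begin{proof}
Let $\phi(x)=\sum_k\pi(k)x^{-k}=K(U_cx)$, and write $\phi=\frac12+\mu v$, so
that $v=\frac5{2x}+\cdots$. Divided by $U_c^3$, equation \eqref{eq:cubic}
becomes
\[
x(x+2v)\big(x+v+\tfrac12v^2-3\big)+3(x+v)=\tfrac52v^2+1,
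\]
that is, $2(x+v-1)^3=v^2\big(v^2-(x+v-1)^2\big)$. The power series
$h=(x+v-1)/v$ therefore satisfies $h(0)=1$ and $2h^3=v(1-h^2)$. Since
$v(1-h)=1-x$, we obtain
\begin{equation}\label{eq:h}
2h^3=(1-x)(1+h),\qquad v=\frac{1-x}{1-h}.
\end{equation}

The cubic in \eqref{eq:h} has constant leading coefficient and discriminant
$-4(1-x)^2(2x+25)$. Hence $h$ is the Taylor series of a root which is
holomorphic in the slit disk $\Delta=\{|x|<2\}\setminus[1,2)$. By \eqref{eq:h},
$h=1$ only at $x=0$, so $xv$ is holomorphic in $\Delta$ too. Also by
\eqref{eq:h}, $h$ is positive on $[0,1)$ and tends to $0$ as $x\to1$. Thus
$h\sim((1-x)/2)^{1/3}$, and
\[
\phi(x)=\tfrac12+\mu(1-x)+2^{-1/3}\mu\,(1-x)^{4/3}(1+o(1))
\qquad\text{as }x\to1\text{ in }\Delta .
\]
The first two terms give the two sums, by monotone convergence. The third gives
$\pi(-k)\sim2^{-1/3}\mu\,k^{-7/3}/\Gamma(-4/3)$ by the transfer theorem
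\cite[Corollary VI.1]{FS09}.
\end{proof}

\section{Peeling along the interface}\label{sec:peeling}

Let $\zeta^{(n)}_{p,q}$ be the contribution to $\zeta_{p,q}$ of the
configurations with $\eta=n$. For $i,j\ge0$, set
$w_n(i,j)=U_c^{i+j}\zeta^{(n)}_{i+1,j+1}$. Then
\begin{equation}\label{eq:law}
\prob_{p,q}(\eta=n)=\frac{w_n(p-1,q-1)}{\sum_{k\ge0}w_k(p-1,q-1)}.
\end{equation}
The triangle removed in \eqref{eq:tutte1} is the first one on the interface, and
the rest of the interface is the interface of the remaining bichromatic polygon.
View $w_n$ as a matrix indexed by $\{0,1,\dots\}$, and let
$\Pi(i,j)=\pi(j-i)$ for $i,j\ge0$. Keeping track of $\eta$ in \eqref{eq:tutte1}
gives
\begin{equation}\label{eq:rec}
w_0(i,j)=\ind_{\{i=j=0\}},\qquad w_{n+1}=\Pi w_n+w_n\Pi^\tr .
\end{equation}

Let $(X_n,Y_n)$ be the random walk on $\Z^2$, started from the origin, which at
each step picks one of the two coordinates uniformly and adds to it an
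independent variable of law $2\pi$. We write $\PP$ and $\EE$ for its law and
expectation, and $\tau$ for the first time at which a coordinate is negative. By
Proposition~\ref{prop:pi}, both coordinates have drift $\mu$.

By \eqref{eq:rec}, $w_n(i,j)$ is the probability that such a walk goes from
$(i,j)$ to the origin in $n$ steps without leaving the quadrant. This is a rare
event, and we now exchange it for a typical one. Define
\[
M(i,j)=\frac{\pi(1-i-j)}{\pi(1)}\,\ind_{\{i,j\ge1\}},\qquad
R=\sum_{n\ge0}M^{*n},
\]
where $*$ is convolution on $\Z^2$. The total mass of $M$ is
\begin{equation}\label{eq:mass}
\sum_{k\ge1}\frac{k\,\pi(-k)}{\pi(1)}=1-\frac{\mu}{\pi(1)}=\frac35 .
\end{equation}
The matrix $R$ is symmetric, and $R(i,0)=\ind_{\{i=0\}}$.

\begin{proposition}[Duality]\label{prop:duality}
For all $n,i,j\ge0$,
\[
w_n(i,j)=\EE\big[R(i,X_n)\,R(j,Y_n)\,;\ \tau>n\big].
\]
\end{proposition}

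\begin{proof}
We first show that $\Pi R=R\Pi^\tr$. Write $\hat A=\sum_{i,j\ge0}A(i,j)x^iy^j$
for the generating series of a matrix $A$, so that $\hat R=1/(1-\hat M)$. Since
$x^k-y^k=-(\frac1x-\frac1y)\sum x^iy^j$, where the sum is over $i,j\ge1$ with
$i+j=k+1$, we have
\[
\phi(x)-\phi(y)=\pi(1)\Big(\frac1x-\frac1y\Big)(1-\hat M).
\]
Multiplying by $\hat R$ gives
$\phi(x)\hat R-\pi(1)/x=\phi(y)\hat R-\pi(1)/y$. As $\hat R=1$ when $x=0$ or
$y=0$, the two sides are the generating series of $\Pi R$ and of $R\Pi^\tr$.

Now let $g_n(i,j)=\PP(X_n=i,\,Y_n=j,\,\tau>n)$. Then
$g_{n+1}=\Pi^\tr g_n+g_n\Pi$. All entries being nonnegative, we may compute
\[
Rg_{n+1}R=R\Pi^\tr g_nR+Rg_n\Pi R=\Pi\,(Rg_nR)+(Rg_nR)\,\Pi^\tr .
\]
Also $Rg_0R=w_0$. By \eqref{eq:rec}, $w_n=Rg_nR$ for all $n$, which is the claim.
\end{proof}

\section{Asymptotic properties of the kernel and of the walk}\label{sec:asympt}

\begin{lemma}\label{lem:R}
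There is a constant $C$ such that $R(i,j)\le C(1+i+j)^{-\alpha}$ for all
$i,j\ge0$. The quantity $(i+j)^\alpha R(i,j)$ has a limit $\beta>0$ as both $i$
and $j$ tend to infinity. It has a limit $\beta_j$ as $i\to\infty$ with $j$
fixed, and $\beta_j>0$ for $j\ge1$.
\end{lemma}

\begin{proof}
Write $|u|=i+j$ for $u=(i,j)$. By Proposition~\ref{prop:pi}, $|u|^\alpha M(u)$
is bounded by some $C_0$, and it tends to some $c_0>0$ as $|u|\to\infty$ with
$i,j\ge1$. For $u\ne0$, sort the decompositions $u=u_1+\dots+u_n$ by the first
index $l$ at which $|u_l|$ is maximal:
\[
|u|^\alpha R(u)=\sum_{n\ge1}\sum_{l=1}^n\ \sum_{(u_k)_{k\ne l}}
\Big(\prod_{k\ne l}M(u_k)\Big)
\Big[\,|u|^\alpha M(u_l)\,\ind_{\{l\text{ is the first maximal index}\}}\Big],
\]
where $u_l=u-\sum_{k\ne l}u_k$. In a nonzero term $|u_l|\ge|u|/n$, so the square
bracket is at most $C_0n^\alpha$. By \eqref{eq:mass}, the series is dominated
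termwise, uniformly in $u$, by one whose sum is
$C_0\sum_nn^{\alpha+1}(3/5)^{n-1}<\infty$. This proves the bound.

Fix $n$, $l$ and $(u_k)_{k\ne l}$, and let $j'$ be the second coordinate of
$\sum_{k\ne l}u_k$. As $i\to\infty$, the bracket tends to $c_0$ if
$j\to\infty$, and to $c_0\ind_{\{j'<j\}}$ if $j$ is fixed. Dominated convergence
gives the limits, and the term $n=1$ shows their positivity.
\end{proof}

The bound in Lemma~\ref{lem:R} and Proposition~\ref{prop:duality} give, for all
$p,q\ge1$,
\begin{equation}\label{eq:dom}
(pq)^\alpha w_n(p-1,q-1)\ \le\ C^2D_n(p),\quad\text{where}\quad
D_n(p)=\EE\big[(1+X_n/p)^{-\alpha}\,;\ X_n\ge0\big]\le1 .
\end{equation}

\begin{lemma}\label{lem:tail}
For each $p$ we have $\sum_nD_n(p)<\infty$. Moreover,
\[
\lim_{A\to\infty}\ \limsup_{p\to\infty}\ \frac1p\sum_{n\ge Ap}D_n(p)=0 .
\]
\end{lemma}

\begin{proof}
Since $X_n/n\to\mu>0$, the walk $X$ is transient, and its expected number
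$\gamma$ of visits to $0$ is finite. By the strong Markov property,
$\sum_{n\ge N}\PP(X_n=j)\le\gamma\,\PP(\inf_{n\ge N}X_n\le j)$. Taking $N=0$
proves the first claim. For the second, split the sum over $j$ at $\mu Ap/2$:
\[
\frac1p\sum_{n\ge Ap}D_n(p)\le
\PP\Big(\inf_{n\ge Ap}X_n\le\frac{\mu Ap}2\Big)\,
\frac\gamma p\sum_{j\ge0}\Big(1+\frac jp\Big)^{-\alpha}
+\frac\gamma p\sum_{j>\mu Ap/2}\Big(1+\frac jp\Big)^{-\alpha}.
\]
As $p\to\infty$, the first term vanishes by the strong law of large numbers. The
second tends to $\gamma\int_{\mu A/2}^\infty(1+x)^{-\alpha}dx$, which vanishes
as $A\to\infty$.
\end{proof}

\section{The local limit}\label{sec:local}

\begin{proof}[Proof of Proposition~\ref{prop:local}]
Fix $p\ge1$ and let $q\to\infty$. By Proposition~\ref{prop:duality} and
Lemma~\ref{lem:R},
\[
q^\alpha w_n(p-1,q-1)\ \longrightarrow\
\EE\big[R(p-1,X_n)\,\beta_{Y_n}\,;\ \tau>n\big],
\]
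and the limit is positive for $n=2$. By \eqref{eq:dom} and
Lemma~\ref{lem:tail}, the convergence is dominated by a summable sequence in
$n$. Hence $\eta$ is tight under $(\prob_{p,q})_{q\ge1}$, and
\begin{equation}\label{eq:ratio}
q^\alpha U_c^q\,\zeta_{p,q}\ \text{ has a finite positive limit as }q\to\infty .
\end{equation}
By Proposition~\ref{prop:pi}, \eqref{eq:ratio} also holds for $p=0$.

Explore the map as follows. The \emph{frontier} is the boundary of the
unexplored polygon. If it is bichromatic, reveal the next triangle on the
interface of that polygon. Otherwise, select by a fixed rule a frontier vertex
closest to the root vertex in the explored map, and reveal the triangle on the
frontier edge to its right. If the triangle cuts the polygon in two, reveal also
the contents of the part with fewer $-$ vertices on its boundary, breaking ties
by a fixed rule. The weights factorize, so at each stage the unexplored polygon
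has a Boltzmann law, and the step probabilities are read from
\eqref{eq:tutte1} and \eqref{eq:tutte2}.

Consider one step from a $(p,q)$-gon, with $p\ge0$ fixed. By \eqref{eq:ratio},
the probability of each given outcome converges as $q\to\infty$. No mass is lost
in the limit. Indeed, the probability that the triangle creates two parts with
more than $L$ minus vertices each is at most a constant times
\[
q^\alpha\sum_{L\le k\le q-L}k^{-\alpha}(q-k)^{-\alpha}=O(L^{1-\alpha}),
\]
uniformly in $q$. On the complementary event, the part that is filled in has a
Boltzmann law with bounded perimeter. So for each $N$, the first $N$ steps
converge in total variation to those of an exploration with an infinite $-$
boundary.

It remains to see that this limiting exploration determines every ball in finite
time. For finite $q$, a run of bichromatic steps lasts at most the length of the
interface of the unexplored polygon. This length is tight, so in the limit every
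such run is finite, and there are infinitely many monochromatic steps. At each
of them, the third vertex of the triangle is the left neighbor of the selected
vertex with probability $\lim_q\nu\zeta_2\zeta_{q-1}/\zeta_q=\nu\pi(-1)>0$. In
that case the selected vertex leaves the frontier for good.

Suppose that all vertices at distance less than $r$ from the root vertex have
left the frontier. The finitely many vertices at distance $r$ are then known,
and as long as one of them is on the frontier, the selected vertex is among
them. So they all leave the frontier in finite time, almost surely. Induction on
$r$ completes the proof.
\end{proof}

\section{Scaling limits of the interface length}\label{sec:scaling}

For $\lambda\in(0,\infty]$, let $f_\lambda$ be the probability density on
$(0,\infty)$ proportional to $(1+s)^{-\alpha}(1+s/\lambda)^{-\alpha}$, with the
convention $s/\infty=0$.

\begin{proposition}[Local limit theorem]\label{prop:llt}
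If $p,q\to\infty$ with $q/p\to\lambda\in(0,\infty]$, then
\[
\frac p\mu\,\prob_{p,q}\big(\eta=\lfloor sp/\mu\rfloor\big)\ \longrightarrow\
f_\lambda(s)
\]
for every $s>0$, and also in $L^1((0,\infty),ds)$.
\end{proposition}

\begin{proof}
Write $n=\lfloor sp/\mu\rfloor$ and $\Phi_{p,q}(s)=(pq)^\alpha w_n(p-1,q-1)$. By
\eqref{eq:law}, the left side equals $\Phi_{p,q}(s)/\int_0^\infty\Phi_{p,q}$. By
Proposition~\ref{prop:duality},
\[
\Phi_{p,q}(s)=
\EE\big[\,p^\alpha R(p-1,X_n)\cdot q^\alpha R(q-1,Y_n)\,;\ \tau>n\big].
\]
Fix $s>0$. By the strong law of large numbers, almost surely $X_n$ and $Y_n$
tend to infinity, $X_n/p\to s$ and $Y_n/q\to s/\lambda$. The integrand is at
most $C^2$. Lemma~\ref{lem:R} and bounded convergence give
\begin{equation}\label{eq:Phi}
\Phi_{p,q}(s)\ \longrightarrow\
\beta^2\,\PP(\tau=\infty)\,(1+s)^{-\alpha}(1+s/\lambda)^{-\alpha}.
\end{equation}

Here $\PP(\tau=\infty)>0$. Indeed, both coordinates are almost surely bounded
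below, so for some $N$ they stay above $-N$ with positive probability, and the
walk may begin with $N$ steps $(1,0)$ and $N$ steps $(0,1)$.

Since $\Phi_{p,q}\le C^2$, the convergence \eqref{eq:Phi} holds in $L^1$ on
bounded intervals. By \eqref{eq:dom} and Lemma~\ref{lem:tail},
$\limsup\int_A^\infty\Phi_{p,q}$ tends to $0$ as $A\to\infty$. Thus
\eqref{eq:Phi} holds in $L^1(0,\infty)$, and we conclude by dividing by the
integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:llt} gives
\begin{equation}\label{eq:tails}
\prob_{p,q}(\mu\eta>sp)\ \longrightarrow\ \int_s^\infty f_\lambda(x)\,dx
\qquad\text{when }q/p\to\lambda\in(0,\infty].
\end{equation}
For finite $\lambda$ this is \eqref{eq:main1}. The right side equals
$(1+s)^{-11/3}$ for $\lambda=1$, and $(1+s)^{-4/3}$ for $\lambda=\infty$.

For fixed $p$ and $s$, the event $\{\eta\le sp\}$ is determined by a ball of
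fixed radius around the root. Hence
$\prob_{p,q}(\eta>sp)\to\prob_p(\eta>sp)$ as $q\to\infty$. Choose
$q(p)\ge p^2$ for which these two probabilities differ by at most $1/p$.
Applying \eqref{eq:tails} along $(p,q(p))$, with $\lambda=\infty$ and with
$\mu s$ in place of $s$, proves \eqref{eq:main2}.
\end{proof}

\begin{remark}
The asymptotics of the partition function, which are the starting point in
\cite{T20}, come out here as a by-product. Integrating \eqref{eq:Phi} gives, for
a constant $c'>0$,
\[
U_c^{p+q}\zeta_{p,q}\ \sim\ c'\int_0^\infty(p+x)^{-7/3}(q+x)^{-7/3}\,dx
\qquad\text{as }p,q\to\infty .
\]
No condition on $q/p$ is needed: by symmetry we may assume $q\ge p$, and then
pass to subsequences along which $q/p$ converges in $[1,\infty]$.
\end{remark}

\end{document}
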